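# Invariant forms are closed: a short proof of the Roytenberg–Weinstein theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roytenberg and Weinstein proved that every Courant algebroid defines an explicit $L_\infty$-algebra. The hard part is the relation with four arguments. We show that this relation is the alternating sum of four copies of one statement: the ternary bracket is invariant under the Dorfman derivative. This gives a short proof of the full theorem directly from the original axioms.

## 1. The theorem

Let $E\to M$ be a vector bundle with a nondegenerate symmetric bilinear form $\langle\, ,\rangle$, a skew-symmetric $\mathbb R$-bilinear bracket $[\, ,]$ on $\Gamma(E)$, and a bundle map $\rho:E\to TM$. Throughout, $x,y,z,w$ are sections and $f,g$ are functions. Define $D:C^\infty(M)\to\Gamma(E)$ by $\langle x,Df\rangle=\frac12\rho(x)f$, and put

$$
\begin{aligned}
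x\cdot f&=\langle x,Df\rangle=\tfrac12\rho(x)f,\\
L_xy&=[x,y]+D\langle x,y\rangle \qquad\text{(the Dorfman derivative)},\\
J(x,y,z)&=[[x,y],z]+[[y,z],x]+[[z,x],y],\\
T(x,y,z)&=\tfrac13\big(\langle[x,y],z\rangle+\langle[y,z],x\rangle+\langle[z,x],y\rangle\big).
\end{aligned}
$$

Both $J$ and $T$ are alternating. The bundle $E$ is a *Courant algebroid* ([LWX]; [RW, Definition 3.2]) if:

- **(A1)** $J=DT$;
- **(A2)** $\rho[x,y]=[\rho(x),\rho(y)]$;
- **(A3)** $[x,fy]=f[x,y]+(\rho(x)f)y-\langle x,y\rangle Df$;
- **(A4)** $\rho\circ D=0$, that is, $\langle Df,Dg\rangle=0$;
- **(A5)** $\rho(x)\langle y,z\rangle=\langle L_xy,z\rangle+\langle y,L_xz\rangle$.

An *$L_\infty$-algebra*, or strongly homotopy Lie algebra, is a graded vector space with graded skew-symmetric $k$-linear maps $l_k$ of degree $k-2$, for $k\ge1$, such that

$$
R_n(v_1,\dots,v_n):=\sum_{i+j=n+1}(-1)^{i(j-1)}\sum_\sigma(-1)^\sigma\epsilon(\sigma)\;
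l_j\big(l_i(v_{\sigma(1)},\dots,v_{\sigma(i)}),v_{\sigma(i+1)},\dots,v_{\sigma(n)}\big)
$$

vanishes for every $n\ge1$. Here $\sigma$ runs over the $(i,n-i)$-unshuffles and $\epsilon(\sigma)$ is the Koszul sign. By construction, $R_n$ is graded skew-symmetric of degree $n-3$.

**Theorem** (Roytenberg–Weinstein [RW, Theorem 4.3]). *Let $E$ be a Courant algebroid, and let $(X,l_1)$ be the complex*

$$X_2=\ker D\ \hookrightarrow\ X_1=C^\infty(M)\ \xrightarrow{\ D\ }\ X_0=\Gamma(E).$$

*For $x,y,z\in X_0$ and $f\in X_1$, set*

$$l_2(x,y)=[x,y],\qquad l_2(x,f)=-l_2(f,x)=x\cdot f,\qquad l_3(x,y,z)=-T(x,y,z).$$

*Let all other components of $l_2$ and $l_3$, and all $l_k$ with $k>3$, be zero. Then $X$ is an $L_\infty$-algebra, naturally associated with $E$.*

## 2. Earlier proofs and what is new

I know of three routes to this theorem.

1. **Direct computation** ([RW], repeated in [R1, §§2.4–2.5]). This is the most elementary route. It uses one proposition and four lemmas. The relation $R_4=0$ rests on an auxiliary identity $\mathbf K+2\mathbf J=0$ [RW, Lemma 5.2], proved by sorting a 48-term expansion into four families. A further 18-term expansion connects that identity to $R_4$.

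2. **Weak Lie 2-algebras** (Roytenberg [R3]). One passes to the Dorfman bracket and applies a general skew-symmetrization theorem. The relation $R_4=0$ is part of that theorem [R3, Proposition 3.1], whose proof is left as a routine verification.

3. **Higher derived brackets** (Getzler [G]). One encodes $E$ in a differential graded Lie algebra using graded symplectic geometry [R2], then applies Getzler's general construction. That construction is proved by a computation with Bernoulli numbers. As Calaque observed, it also follows from the homotopy-transfer theorem of Fiorenza and Manetti for mapping cones [FM].

Some shorter or more formal arguments prove nearby statements. For Leibniz algebras [SL, KS] the differential is injective, so $R_4=0$ follows from an identity satisfied by every Jacobiator. For a Courant algebroid that reasoning gives only $DR_4=0$. The general extension theorems [BFLS, HKLT] allow a nonzero $l_4$ with values in $\ker D$.

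**What is new** is the proof, and specifically the following two steps.

- The relation $R_4=0$ is obtained by alternating the invariance of $T$ under $L_x$ (Lemma 2). This replaces the identity $\mathbf K+2\mathbf J=0$ and both expansions. It needs no auxiliary category, supermanifold or transfer theorem.
- A single formula for $T$, Lemma 1(b), does two jobs. Evaluated at $x=Df$, it is literally the mixed ternary relation, which replaces [RW, Lemmas 4.4 and 5.1]. After applying $D$, it shows that $L_x$ is a derivation of the bracket.

The ingredients are known. The alternation is the classical proof that invariant forms on a Lie algebra are closed [CE, K]. Lemma 1(a) is [RW, Proposition 4.2], proved here by the argument in [U, Remark 2.2]. Parts (b) and (c) belong to the standard comparison of the Courant and Dorfman brackets [R1, §2.6]. I have not found the alternation argument applied to this theorem in the literature.

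The proof below uses no cited result.

## 3. The proof

**Lemma 1.** *In a Courant algebroid:*

- **(a)** $[x,Df]=D(x\cdot f)$;
- **(b)** $T(x,y,z)=\langle x,[y,z]\rangle-y\cdot\langle x,z\rangle+z\cdot\langle x,y\rangle$;
- **(c)** $L_x[y,z]=[L_xy,z]+[y,L_xz]$.

*Proof.* (a) By (A2) and (A4), $\rho(L_xy)=[\rho(x),\rho(y)]$. So (A5) with $z=Df$ gives

$$2\langle y,L_xDf\rangle=\rho(x)\rho(y)f-\rho(L_xy)f=\rho(y)\rho(x)f=4\langle y,D(x\cdot f)\rangle .$$

By nondegeneracy, $L_xDf=2D(x\cdot f)$. By definition, $L_xDf=[x,Df]+D(x\cdot f)$. Comparing the two gives (a).

(b) The right side is skew in $y,z$. For $y=x$ it equals $\frac12\rho(z)\langle x,x\rangle-\langle x,L_zx\rangle$, which is zero by (A5). So it is alternating in $x,y,z$, and hence equals its own cyclic average. In that average the last two terms cancel, and the first gives $T$.

(c) Substitute the definition of $L_x$, then use (a), (b) and (A1) in turn:

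$$
\begin{aligned}
L_x[y,z]-[L_xy,z]-[y,L_xz]
&=-J(x,y,z)+D\langle x,[y,z]\rangle-[y,D\langle x,z\rangle]+[z,D\langle x,y\rangle]\\
&=-J(x,y,z)+DT(x,y,z)=0.\qquad\square
\end{aligned}
$$

In the next lemma, dots stand for those of $x_0,\dots,x_3$ not otherwise displayed in the term, in their original order.

**Lemma 2.** *For all sections $x_0,x_1,x_2,x_3$,*

$$\delta T(x_0,x_1,x_2,x_3):=\sum_p(-1)^p\,x_p\cdot T(\dots)+\sum_{p<q}(-1)^{p+q}\,T([x_p,x_q],\dots)=0.$$

*Proof.* By (A5) and Lemma 1(c), $L_x$ obeys the Leibniz rule for the pairing and for the bracket. It therefore does so for $\langle[y,z],w\rangle$, and so for $T$:

$$2\,x\cdot T(y,z,w)=T(L_xy,z,w)+T(y,L_xz,w)+T(y,z,L_xw).$$

Take $x=x_p$, let $y,z,w$ be the other three sections in order, multiply by $(-1)^p$, and sum over $p$. On the right, move the argument containing $L$ to the first slot. For $p<q$, this takes $q-1$ transpositions for $L_{x_p}x_q$ and $p$ transpositions for $L_{x_q}x_p$. Hence

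$$2\sum_p(-1)^p\,x_p\cdot T(\dots)=-\sum_{p<q}(-1)^{p+q}\,T(L_{x_p}x_q-L_{x_q}x_p,\dots).$$

Since the pairing is symmetric, $L_xy-L_yx=2[x,y]$. Divide by $2$. $\square$

**Proof of the Theorem.** Every $l_k$ with $k\ge2$ vanishes when an argument lies in $X_2$. Every $l_k$ with $k\ge1$ vanishes when an argument lies in $l_1(X_2)=\ker D\subset X_1$. So $R_n$ vanishes when an argument lies in $X_2$.

We may therefore take the arguments to be $m$ elements of $X_1$ and $n-m$ elements of $X_0$. The value of $R_n$ then has degree $n+m-3$. It also lies in $X_0\oplus X_1$, because every $l_k$ takes values there. So it vanishes unless $n+m\in\{3,4\}$.

Up to the order of the arguments, five cases remain. The definition of $R_n$ gives:

$$
\begin{aligned}
R_2(x,f)&=D(x\cdot f)-[x,Df]&&=0\quad\text{by Lemma 1(a)},\\
R_2(f,g)&=-2\langle Df,Dg\rangle&&=0\quad\text{by (A4)},\\
R_3(x,y,z)&=J(x,y,z)-DT(x,y,z)&&=0\quad\text{by (A1)},\\
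R_3(f,y,z)&=[y,z]\cdot f-y\cdot(z\cdot f)+z\cdot(y\cdot f)-T(Df,y,z)&&=0\quad\text{by Lemma 1(b) with }x=Df,\\
R_4(x_0,\dots,x_3)&=\delta T(x_0,\dots,x_3)&&=0\quad\text{by Lemma 2}.
\end{aligned}
$$

To check the signs in the last line, note that the terms of $R_4$ with $(i,j)=(3,2)$ and $(2,3)$ are, respectively,

$$
\begin{aligned}
-(-1)^{3-p}\,l_2\big(-T(\dots),x_p\big)&=(-1)^p\,x_p\cdot T(\dots),\\
(-1)^{p+q-1}\,l_3\big([x_p,x_q],\dots\big)&=(-1)^{p+q}\,T([x_p,x_q],\dots).
\end{aligned}
$$

Finally, the $l_k$ are built from $D$, the bracket and the pairing, with no choices. Linear maps on sections and functions that preserve these three operations therefore commute with every $l_k$. This gives naturality; in particular, isomorphisms of Courant algebroids induce strict $L_\infty$-isomorphisms. $\blacksquare$

## 4. Remarks

**The factor $\frac12$.** The operation $x\cdot f=\frac12\rho(x)f$ is in general not a representation, so its coefficient may look accidental. Lemma 2 explains it. When the invariance identity is alternated, each anchor term occurs once, while each bracket occurs twice, through $L_xy$ and through $L_yx$. An invariant form is therefore closed for half the anchor. When $M$ is a point, Lemma 2 is the usual proof that the Cartan 3-form of a quadratic Lie algebra is a cocycle.

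**What was used.** Axiom (A3) was never used. Nondegeneracy and (A2) were used only for Lemma 1(a). So the same proof applies to any two modules $X_0,X_1$ over a commutative ring containing $\frac16$, equipped with a linear map $D:X_1\to X_0$, a skew bracket on $X_0$, and a possibly degenerate symmetric pairing $X_0\times X_0\to X_1$. One defines $\rho(x)f=2\langle x,Df\rangle$ and assumes (A1), (A4), (A5) and the identity in Lemma 1(a).

## References

- **[BFLS]** G. Barnich, R. Fulp, T. Lada, J. Stasheff, *The sh Lie structure of Poisson brackets in field theory*, Comm. Math. Phys. 191 (1998), 585–601.
- **[CE]** C. Chevalley, S. Eilenberg, *Cohomology theory of Lie groups and Lie algebras*, Trans. Amer. Math. Soc. 63 (1948), 85–124.
- **[FM]** D. Fiorenza, M. Manetti, *$L_\infty$ structures on mapping cones*, Algebra Number Theory 1 (2007), 301–330.
- **[G]** E. Getzler, *Higher derived brackets*, arXiv:1010.5859.
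- **[HKLT]** O. Hohm, V. Kupriyanov, D. Lüst, M. Traube, *Constructions of $L_\infty$ algebras and their field theory realizations*, arXiv:1709.10004.
- **[K]** J.-L. Koszul, *Homologie et cohomologie des algèbres de Lie*, Bull. Soc. Math. France 78 (1950), 65–127.
- **[KS]** A. Kotov, T. Strobl, *The embedding tensor, Leibniz–Loday algebras, and their higher gauge theories*, arXiv:1812.08611.
- **[LWX]** Z.-J. Liu, A. Weinstein, P. Xu, *Manin triples for Lie bialgebroids*, J. Differential Geom. 45 (1997), 547–574.
- **[R1]** D. Roytenberg, *Courant algebroids, derived brackets and even symplectic supermanifolds*, Ph.D. thesis, UC Berkeley, 1999, arXiv:math/9910078.
- **[R2]** D. Roytenberg, *On the structure of graded symplectic supermanifolds and Courant algebroids*, Contemp. Math. 315 (2002), 169–185.
- **[R3]** D. Roytenberg, *On weak Lie 2-algebras*, AIP Conf. Proc. 956 (2007), arXiv:0712.3461.
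- **[RW]** D. Roytenberg, A. Weinstein, *Courant algebroids and strongly homotopy Lie algebras*, Lett. Math. Phys. 46 (1998), 81–93, arXiv:math/9802118.
- **[SL]** Y. Sheng, Z. Liu, *Remarks on Leibniz algebras*, arXiv:1408.2225.
- **[U]** K. Uchino, *Remarks on the definition of a Courant algebroid*, Lett. Math. Phys. 60 (2002), 171–175, arXiv:math/0204010.
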